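\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\QF}{\mathcal{Q}_{\mathrm{F}}}
\newcommand{\Qh}{\widehat{\mathcal{Q}}}
\newcommand{\opL}{\mathscr{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\uh}{\hat{u}}
\newcommand{\vh}{\hat{v}}
\newcommand{\ah}{\hat{a}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
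\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of higher-order Gaussian bounds\\ for maximally subelliptic boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Street's Gaussian bounds for the heat kernels of sectorial maximally subelliptic forms on manifolds with boundary. The theorem is obtained in full, including systems, nonsymmetric forms of any order, general boundary conditions, and all derivatives of the kernel with a single constant in the exponent. The proof interpolates between a stationary regularity estimate and a weighted $L^2$ inequality. It needs neither parabolic a priori estimates nor Gevrey regularity in time, and the scaling maps it uses are constructed directly.
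\end{abstract}

\section{Introduction}\label{S:intro}

In this paper, we give a new proof of the main theorem of \cite{St26b}, which estimates all derivatives of the heat kernel of a maximally subelliptic boundary value problem away from the characteristic part of the boundary. The original proof, the only one we know of, rests on three earlier papers. It takes scaling maps from \cite{St25}, subelliptic estimates for the heat operator from \cite{St26a}, and the passage from these estimates to Gaussian bounds from \cite{St24}. Our proof is independent of all four papers. Apart from classical facts of analysis, it uses only the basic theory of sectorial forms and the standard pseudodifferential calculus.

The general statement is Theorem \ref{T:main}. We begin with a special case, which is \cite[Corollary 1.4]{St26b}.

Let $\N$ be a smooth manifold with boundary, of dimension $n\geq2$, carrying a smooth positive density $\Vol$. In this introduction $\N$ is compact. Let $W_1,\dots,W_r$ be \emph{H\"ormander vector fields}, that is, smooth real vector fields which, with their iterated brackets, span every tangent space. For a word $\alpha=(\alpha_1,\dots,\alpha_k)$, write $W^\alpha=W_{\alpha_1}\cdots W_{\alpha_k}$ and $|\alpha|=k$. Given an integer $\kappa\geq1$ and smooth coefficients $a_{\alpha,\beta}$, put
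\begin{equation}\label{E:QF}
\QF(f,g)=\sum_{|\alpha|,|\beta|\leq\kappa}\ip{W^\alpha f}{a_{\alpha,\beta}W^\beta g}.
\end{equation}
Unmarked norms and inner products are those of $L^2$, and inner products are linear in the second variable. Choose a linear combination $X$ of the $W_j$ with smooth real coefficients and a set $\mathcal J\subseteq\{0,\dots,\kappa-1\}$. These specify the boundary conditions through
\[
\mathscr B=\{f\in C^\infty(\N): X^jf=0\text{ on }\partial\N\text{ for all }j\in\mathcal J\}.
\]

\begin{assumption}[Maximal subellipticity]\label{A:intro}
There are $C_1,C_2>0$ such that
\[
\sum_{|\alpha|\leq\kappa}\|W^\alpha f\|^2\leq C_1\Real\QF(f,f)+C_2\|f\|^2,\qquad f\in\mathscr B.
\]
\end{assumption}

Then $(\QF,\mathscr B)$ is sectorial and closable. Its closure $\Q$ determines an operator $\opL$ and a semigroup $T(t)=e^{-t\opL}$; these notions are recalled in Section \ref{S:main}.

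The Carnot--Carath\'eodory ball $B_W(\xi,\delta)$ consists of the endpoints of the absolutely continuous paths $p:[0,1]\to\N$ with $p(0)=\xi$ and $p'=\delta\sum_je_jW_j(p)$, where $\|\sum_je_j^2\|_{L^\infty}<1$. The associated distance is $\rho_W(\xi,\eta)=\inf\{\delta:\eta\in B_W(\xi,\delta)\}\in[0,\infty]$. We write $\wedge$ for the minimum.

\begin{corollary}\label{C:intro}
Suppose Assumption \ref{A:intro} holds, and let $\gamma$ be a vertex of $\Q$. Let $U$ consist of the interior of $\N$ and the boundary points where $X$ is transverse to $\partial\N$. There is a unique $K_t(\xi,\eta)\in C^\infty((0,\infty)\times U\times U)$ such that
\begin{equation}\label{E:kernel}
T(t)g(\xi)=\int_U K_t(\xi,\eta)g(\eta)\,d\Vol(\eta),\qquad g\in L^2(U),\ t>0,\ \xi\in U,
\end{equation}
with absolute convergence. Each compact $\K\subseteq U$ has constants $\delta_\K\in(0,1]$ and $c_\K>0$ such that, for all $\alpha,\beta,j$, all $\xi,\eta\in\K$, and all $t>0$,
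\begin{equation}\label{E:gauss}
\bigl|\partial_t^jW_\xi^\alpha W_\eta^\beta K_t(\xi,\eta)\bigr|
\leq C_{\alpha,\beta,j,\K}\,
\frac{e^{-\gamma t}\,\ell^{-2\kappa j-|\alpha|-|\beta|}}{\Vol(B_W(\xi,\ell))}
\exp\Bigl(-c_\K\Bigl(\frac{R^{2\kappa}}{t}\Bigr)^{\frac1{2\kappa-1}}\Bigr),
\end{equation}
where $\ell=(\rho_W(\xi,\eta)+t^{1/2\kappa})\wedge\delta_\K$ and $R=\rho_W(\xi,\eta)\wedge\delta_\K$.
\end{corollary}

\begin{example}
The form $\sum_{|\alpha|\leq\kappa}\ip{W^\alpha f}{W^\alpha g}$ satisfies Assumption \ref{A:intro} for every $\mathcal J$. The largest $\mathcal J$ gives Dirichlet conditions on $U\cap\partial\N$, and the empty set gives free conditions. More examples, including nonsymmetric ones, are in \cite[Section 1]{St26b}.
\end{example}

Two methods for off-diagonal decay are relevant here. One goes through Gevrey regularity in time. It was used by Jerison and S\'anchez-Calle \cite{JSC86} and Hebisch \cite{Heb89}, and was developed in \cite{St23,St24}; this is the route of \cite{St26b}. The other uses exponential weights. It goes back to Gaffney \cite{Gaf59}, and Davies \cite{Dav95} applied it to higher-order elliptic operators. The role of scaled cutoff functions for higher-order subelliptic operators on Lie groups was studied by Dungey \cite{Dun01}. We follow the second method, but we apply it only in $L^2$ and without derivatives.

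\subsection{Non-characteristic points}

A boundary point is \emph{non-characteristic} if some $W_j$ is transverse to $\partial\N$ there. At such a point, the flow of a transverse combination $X$ of the $W_j$ gives coordinates in which $\N=\{x_n\geq0\}$ and $X=\pm\partial_n$. At an interior point some $W_j$ is nonzero, and it too can be straightened to $\partial_n$. This lets us treat both kinds of points with one argument.

\subsection{Outline of the proof}

\begin{enumerate}[(I)]
\item We rescale a ball of radius $\delta$ to a fixed cube by composing $n$ flows, the last being that of $\delta\partial_n$ (Theorem \ref{T:scaling}). The choice of fields by a maximal determinant is due to Nagel, Stein, and Wainger \cite{NSW85}. For uniform descriptions of balls and of the rescaled fields, see \cite{Jea01,TW03,SS18}, and \cite{St25} when there is a boundary. Our construction uses three known ideas: the invariance of an involutive module under its flows \cite{Her62}, the absence of short closed orbits \cite{Yor69} (compare \cite{SS18}), and Krener's approach to Chow's theorem \cite{Kre74}.

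\item We bound all rescaled derivatives of $u$ by the global norms $\|(\delta^{2\kappa}\opL)^ju\|$ (Proposition \ref{P:reg}). The ingredients are Kohn's bracket argument \cite{Koh73} and the tangential energy method of Kohn and Nirenberg \cite{KN65}. These also underlie \cite{St26a}, where an estimate of this kind at a fixed scale is deduced from parabolic estimates. The plan of proving non-sharp estimates uniformly over all scales is taken from \cite{St24,St26b}.

\item A weight made from one rescaled cutoff gives Gaussian decay in $L^2$ (Proposition \ref{P:off}).

\item Since $T(t)$ is holomorphic, (II) bounds the rescaled kernel in every $C^k$. By (III), it is exponentially small as an operator on $L^2$. Interpolation makes it exponentially small in every $C^k$, at a rate independent of $k$.
\end{enumerate}

\subsection{What is simplified}

Holomorphy of $T(t)$ is noted but not used in \cite{St26b}. Here it removes the time variable from the a priori estimates. Since all the decay comes from (III), the right-hand side in (II) need not be localized, and it may contain any number of powers of $\opL$. As a result, (II) is a plain induction in which no error term has to be absorbed. Steps (III) and (IV) replace the abstract theorem of \cite{St24} and the verification of its hypotheses. Finally, the maps in (I) are products of a tangential map and a dilation, so no separate geometry of the boundary is needed.

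The papers \cite{St24,St25,St26a} also contain results that the Gaussian bounds do not require, such as hypoellipticity of $\partial_t+\opL$. We do not reprove those.

\section{Scaling}\label{S:scaling}

From now on $\N$ need not be compact. The H\"ormander vector fields $W_j$ are given on an open set $\N_0\subseteq\N$, and the paths defining $B_W$ lie in $\N_0$.

\subsection{The unit scale}

Put $Q^n(s)=(-s,s)^n$ and $Q^n_\geq(s)=Q^n(s)\cap\{x_n\geq0\}$, and write $x=(x',x_n)$. A vector field is \emph{tangential} if its $\partial_n$ component vanishes identically.

\begin{definition}
An \emph{adapted chart} identifies an open set $O\subseteq\N_0$ with $Q^n(2)$ (an interior chart) or with $Q^n_\geq(2)$ (a boundary chart), in such a way that $\partial_n$ is a combination of the $W_j$ with smooth coefficients. Its \emph{center} is the point $0$. We write $O_s=O\cap Q^n(s)$.
\end{definition}

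In an adapted chart, set
\[
V_0=\partial_n,\qquad V_j=W_j-(W_jx_n)\partial_n\quad(1\leq j\leq r).
\]
These fields generate the same $C^\infty$-module as the $W_j$, and $V_1,\dots,V_r$ are tangential. In a boundary chart, extend the density and the $V_j$ smoothly across $x_n=0$, keeping $V_0=\partial_n$ and the other fields tangential.

We may \emph{shrink} a chart by restricting to a smaller concentric cube and dilating. We always shrink so that, on a neighborhood of the closed cube, the data are smooth, the density is positive, and the brackets of the $V_j$ of length at most some $m$ span. List all these brackets, with every bracketing, as $Y_1,\dots,Y_q$, and let $d_i$ be the length of $Y_i$. The list includes the $V_j$, and all its members except $V_0$ are tangential. Set
\[
Y_i^\delta=\delta^{d_i}Y_i,\qquad
\Lambda(\xi,\delta)=\max_{i_1,\dots,i_n}\bigl|\det\bigl(Y^\delta_{i_1}(\xi)|\cdots|Y^\delta_{i_n}(\xi)\bigr)\bigr|.
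\]

Constants in $\lesssim$ and $\approx$ never depend on base points, scales, times, or the functions being estimated. A family is \emph{bounded in $C^\infty$} if the supremum of each derivative is $\lesssim1$. Clearly
\begin{equation}\label{E:doubling}
\Lambda(\xi,1)\approx1,\qquad
\Lambda(\xi,\delta)\leq\Lambda(\xi,s\delta)\leq s^{nm}\Lambda(\xi,\delta)\quad(s\geq1).
\end{equation}

\subsection{The scaling result}

Fix an adapted chart. For $\xi\in O_{1/2}$ and $0<\delta\leq1$, let $b=\xi_n/\delta$ in a boundary chart and $b=\infty$ in an interior chart. Put
\[
P(s)=P_{\xi,\delta}(s)=\{y\in Q^n(s):y_n\geq-b\}.
\]

\begin{theorem}\label{T:scaling}
There are $a,c_0\in(0,1]$ and, for all $\xi\in O_{1/2}$ and $0<\delta\leq1$, diffeomorphisms $\Phi=\Phi_{\xi,\delta}$ of $Q^n(2a)$ onto open subsets of $Q^n(1)$, with the following properties.
\begin{enumerate}[(a)]
\item $\Phi(0)=\xi$, and $\Phi$ has the form $\Phi(y)=(\varphi(y'),\xi_n+\delta y_n)$.
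\item $\Phi$ and the fields $\widehat Y_i=\Phi^*Y_i^\delta$ are bounded in $C^\infty$. Each of $\partial_1,\dots,\partial_{n-1}$ is a combination of the tangential $\widehat Y_i$, with coefficients bounded in $C^\infty$.
\item $\Phi^*d\Vol=\Lambda(\xi,\delta)\,h(y)\,dy$, where $h$ and $1/h$ are bounded in $C^\infty$.
\item $B_W(\xi,c_0\delta)\subseteq\Phi(P(a/2))\subseteq\Phi(P(a))\subseteq B_W(\xi,\delta)$.
\end{enumerate}
\end{theorem}

Write $\Vh_j=\Phi^*(\delta V_j)$. By (a), $\Vh_0=\partial_n$, the other $\Vh_j$ are tangential, and $\Phi(P(s))$ is open in $\N$. The $\widehat Y_i$ are the brackets of the $\Vh_j$. By (b), the fields $\Phi^*(\delta W_j)$ are bounded in $C^\infty(P(2a))$.

\subsection{Proof of Theorem \ref{T:scaling}}

Choose $Z_1,\dots,Z_n$ among the $Y_i^\delta$ attaining the maximum in $\Lambda(\xi,\delta)$. They are independent at $\xi$, so exactly one of them is $\delta\partial_n$. Label it $Z_n$, and define
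\[
F_y=e^{y_nZ_n}\circ\cdots\circ e^{y_1Z_1},\qquad \Phi(y)=F_y(\xi).
\]
The $Z_i$ are bounded in $C^\infty$. Hence $(y,x)\mapsto F_y(x)$ is defined, bounded in $C^\infty$, and $Q^n(1)$-valued for $x\in Q^n(3/4)$ and $y$ in a cube independent of $\xi,\delta$. We will decrease that cube finitely many times, always independently of $\xi,\delta$. Property (a) holds because $Z_1,\dots,Z_{n-1}$ are tangential.

\medskip\noindent\emph{Proof of (b) and (c).}
We have $[Y_i^\delta,Y_j^\delta]=\sum_kc_{ij}^kY_k^\delta$, with $c_{ij}^k$ bounded in $C^\infty$. Indeed, if $d_i+d_j\leq m$, the bracket is in the list. Otherwise, expand $[Y_i,Y_j]$ in the spanning fields $Y_k$ and use $\delta^{d_i+d_j-d_k}\leq1$. For $Z=Y_i^\delta$ it follows that
\[
\frac{d}{ds}(e^{sZ})^*Y_j^\delta=\sum_k\bigl(c_{ij}^k\circ e^{sZ}\bigr)\,(e^{sZ})^*Y_k^\delta .
\]
Solving this linear system gives $((e^{sZ})^*Y_j^\delta)(x)=\sum_k\mu_{jk}(s,x)Y_k^\delta(x)$, with $\mu_{jk}$ bounded in $C^\infty$.

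By Cramer's rule and maximality, each $Y_k^\delta(\xi)$ is a combination of the $Z_i(\xi)$ with coefficients in $[-1,1]$. Composing the flows, we see that $(F_y^*Y_j^\delta)(\xi)$ has coordinates in the basis $Z_1(\xi),\dots,Z_n(\xi)$ which are bounded in $C^\infty$ as functions of $y$. The same is then true of
\[
dF_y(\xi)^{-1}\partial_i\Phi(y)=\bigl(F^*_{(y_1,\dots,y_{i-1},0,\dots,0)}Z_i\bigr)(\xi).
\]
In terms of the invertible matrix $\Xi(y)=dF_y(\xi)\,(Z_1(\xi)|\cdots|Z_n(\xi))$, these two statements read
\[
Y_j^\delta(\Phi(y))=\Xi(y)\,p_j(y),\qquad d\Phi(y)=\Xi(y)\,\Gamma(y),
\]
where the vectors $p_j$ and the matrix $\Gamma$ are bounded in $C^\infty$, and $\Gamma(0)=I$.

On a smaller cube $\Gamma^{-1}$ is bounded in $C^\infty$. There $\Phi$ is a local diffeomorphism, and $\widehat Y_j=\Gamma^{-1}p_j$ is bounded in $C^\infty$. The fields $\Zh_i=\Phi^*Z_i$ satisfy $\Zh_i(0)=\partial_i$, so we may assume that their matrix stays within $1/2$ of $I$. This gives (b). Part (c) follows from
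\[
|\det d\Phi(y)|=\Lambda(\xi,\delta)\,|\det dF_y(\xi)|\,|\det\Gamma(y)|,
\]
since the last two determinants are bounded in $C^\infty$ and equal $1$ at $y=0$.

\medskip\noindent\emph{Injectivity.}
The maps $w\mapsto\exp(w\cdot\Zh)y$ are bounded in $C^2$ near $w=0$, and their differentials at $0$ are within $1/2$ of $I$. Given $\varepsilon>0$, the inverse function theorem therefore provides a fixed cube in which any two points are related by $z=\exp(w\cdot\Zh)y$, with $|w|<\varepsilon$.

Suppose $\Phi(y)=\Phi(z)$. Then $p(s)=\Phi(\exp(sw\cdot\Zh)y)$, $0\leq s\leq1$, is a closed integral curve of $w\cdot Z$. Thus $\int_0^1p'=0$ and $|p''|\leq C\varepsilon|p'|$, whence $\sup|p'|\leq\sup|p''|\leq C\varepsilon\sup|p'|$. If $C\varepsilon<1$, this forces $p'=0$. So $w=0$ and $y=z$.

\medskip\noindent\emph{Proof of (d).}
Let $Q^n(a_0)$ be the cube obtained so far. Call a concatenation of integral curves of the $\pm\Vh_j$ a \emph{chain}, and call its total time its length. Fix $\varepsilon>0$ so small that chains from $0$ of length at most $3\varepsilon$ stay in $Q^n(a_0/2)$, and so that $\Phi$ maps those which stay in $\{y_n\geq-b\}$ into $B_W(\xi,\delta)$. The latter is possible because the $V_j$ are bounded combinations of the $W_k$. Put $y^0=(0,\dots,0,\varepsilon)$. We claim that, for some fixed $a\in(0,a_0/2]$, chains from $y^0$ of length less than $\varepsilon$ reach all of $y^0+Q^n(a)$.

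By (b) and the Arzel\`a--Ascoli theorem, the systems $\Vh$ lie in a compact subset of $C^\infty(Q^n(a_0))$ consisting of H\"ormander systems. It is enough to prove the claim for all systems near a given member $V$ of this set. There are indices $i_1,\dots,i_n$ and an arbitrarily small $\tau^0\in\R^n$ such that, with
\[
G_\tau=e^{\tau_nV_{i_n}}\circ\cdots\circ e^{\tau_1V_{i_1}},
\]
the map $\tau\mapsto G_\tau(y^0)$ has rank $n$ at $\tau^0$. Indeed, suppose that $k<n$ flows, with small times, parametrize a $k$-dimensional submanifold. By H\"ormander's condition some $V_i$ fails to be tangent to it at some point, and appending the flow of $V_i$ raises the rank there.

Now $\tau\mapsto G_{\tau^0}^{-1}G_\tau(y^0)$ is a local diffeomorphism taking $\tau^0$ to $y^0$. Its values near $\tau^0$ are endpoints of chains of length less than $\varepsilon$. By the inverse function theorem, these values cover a fixed neighborhood of $y^0$ for all systems near $V$. This proves the claim.

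Given $y\in P(a)$, go from $0$ to $y^0$ along $\partial_n$, then to $y^0+y$ by the claim, and then to $y$ along $-\partial_n$. On the middle part $y_n$ changes by less than $\varepsilon$, so the whole chain stays in $\{y_n\geq-b\}$. Hence $\Phi(y)\in B_W(\xi,\delta)$.

Finally, consider a path as in the definition of $B_W(\xi,c_0\delta)$. As long as it stays in $\Phi(P(a))$, its preimage has speed $\lesssim c_0$. For small $c_0$ the preimage cannot leave $P(a/2)$ in unit time. This gives the first inclusion in (d). \qed

\section{The main technical theorem}\label{S:main}

Let $\Q$ be a closed, densely defined form on $L^2=L^2(\N,\Vol;\C^M)$ which is sectorial with vertex $\gamma\in\R$. This means that, for some $C>0$,
\[
|\Imag\Q(f,f)|\leq C\bigl(\Real\Q(f,f)-\gamma\|f\|^2\bigr),\qquad f\in\Dom(\Q),
\]
and that $\Dom(\Q)$ is a Hilbert space under $\|f\|_\Q^2=\Real\Q(f,f)+(1-\gamma)\|f\|^2$.

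We use the following facts from \cite[Chapter VI, Theorems 2.1 and 2.5; Chapter IX, Theorem 1.24]{Kat95}. There is a unique m-sectorial operator $\opL$ with $\Dom(\opL)\subseteq\Dom(\Q)$ and $\Q(f,u)=\ip{f}{\opL u}$ for $f\in\Dom(\Q)$ and $u\in\Dom(\opL)$. The adjoint form corresponds to $\opL^*$. The operator $-\opL$ generates a semigroup $T(t)$, and $e^{\gamma t}T(t)$ is holomorphic and contractive in a sector about $(0,\infty)$. In particular, for $t>0$, $T(t)$ is smooth in operator norm and maps $L^2$ into $\Dom(\opL^\infty)=\bigcap_j\Dom(\opL^j)$. When $\gamma=0$, Cauchy's estimates give
\begin{equation}\label{E:analytic}
\|T(t)\|\leq1,\qquad \|\opL^jT(t)\|\leq C_jt^{-j}\qquad(t>0).
\end{equation}

Let $U\subseteq\N_0$ be open, let $a_{\alpha,\beta}$ be smooth $M\times M$ matrix functions on $U$, and define $\QF$ by \eqref{E:QF}, integrating over $U$. Derivatives are taken in the sense of distributions on the interior. Compact subsets of $U$ may meet $\partial\N$.

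\begin{assumption}\label{A:reg}
If $f\in\Dom(\Q)$ and $|\alpha|\leq\kappa$, then $W^\alpha f$ is square integrable on compact subsets of $U$.
\end{assumption}

\begin{assumption}\label{A:formula}
$\Q(f,g)=\QF(f,g)$ whenever $f,g\in\Dom(\Q)$ and one of them has compact support in $U$.
\end{assumption}

\begin{assumption}\label{A:test}
$C_c^\infty(U\cap\Int\N;\C^M)\subseteq\Dom(\Q)$.
\end{assumption}

A \emph{tangential smoothing operator} in an adapted chart $O\subseteq U$ is an operator
\[
Sf(x)=\int\Theta(x,z')f(z',x_n)\,dz',\qquad \Theta\in C_c^\infty(O\times Q^{n-1}(2)),
\]
with $\Theta$ scalar. In a boundary chart we also require $\partial_{x_n}\Theta=0$ near $x_n=0$. We call the chart \emph{good} if every such $S$ maps $\Dom(\opL)\cup\Dom(\opL^*)$ into $\Dom(\Q)$. A good chart remains good when it is shrunk.

\begin{assumption}\label{A:bdry}
Every point of $U\cap\partial\N$ is the center of a good chart.
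\end{assumption}

\begin{theorem}\label{T:main}
Under Assumptions \ref{A:reg}--\ref{A:bdry}, there is a unique smooth $M\times M$ matrix function $K_t(\xi,\eta)$ on $(0,\infty)\times U\times U$ for which \eqref{E:kernel} holds, with absolute convergence, for all $g\in L^2(U;\C^M)$. For each compact $\K\subseteq U$ there are $\delta_\K\in(0,1]$ and $c_\K>0$, independent of $\alpha,\beta,j$, such that \eqref{E:gauss} holds for all $\alpha,\beta,j$, all $\xi,\eta\in\K$, and all $t>0$.
\end{theorem}

\begin{remark}
Theorem \ref{T:main} contains \cite[Theorem 3.14]{St26b}, with the same $U$ and the same conclusion. The first two hypotheses there are Assumptions \ref{A:reg} and \ref{A:formula} on a set larger than $U$. The third places all test functions in $\Dom(\opL)$, which implies Assumption \ref{A:test}.

The fourth is formulated in terms of a family of charts $\Psi_{\xi,\delta}$ in which a combination $X$ of the $W_j$ is a nonzero constant multiple of $\partial_n$. The family includes a chart centered at each point of $U\cap\partial\N$. The hypothesis is that operators like $S$, which also smooth in a time variable, map $L^2(\R;\Dom(\opL))$ and $L^2(\R;\Dom(\opL^*))$ into $L^2(\R;\Dom(\Q))$. Apply it to the kernel $\theta(t)\theta(s)\Theta(x,z')$ and the function $\theta(s)f$, where $0\neq\theta\in C_c^\infty(\R;\R)$. The result is $\|\theta\|^2\theta(t)Sf$, so $Sf\in\Dom(\Q)$. After shrinking, the chart is therefore good.
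\end{remark}

The assumptions are unchanged when $\Q$ is replaced by its adjoint. We record two consequences of them.

\begin{lemma}\label{L:interp}
In an adapted chart $O\subseteq U$, for $f\in\Dom(\Q)$ and $0\leq j\leq\kappa$,
\[
\sum_{|\alpha|\leq j}\|W^\alpha f\|_{L^2(O_1)}\approx\sum_{|\alpha|\leq j}\|V^\alpha f\|_{L^2(O_1)}\lesssim\|f\|^{1-j/\kappa}\|f\|_\Q^{j/\kappa}.
\]
\end{lemma}

\begin{proof}
The two sums are comparable because $V$ and $W$ generate the same module. Fix $\chi\in C_c^\infty(O)$ equal to $1$ on $O_1$, and let $N_j=\sum_{|\alpha|\leq j}\|V^\alpha(\chi f)\|$. Assumption \ref{A:reg} and the closed graph theorem give $N_\kappa\lesssim\|f\|_\Q$.

For small positive times, the flow of each $V_i$ does not decrease $x_n$, and it maps a neighborhood of $\supp\chi$ into $O$ with Jacobian $\approx1$. Let $1\leq j<\kappa$ and $g=V^\beta(\chi f)$, with $|\beta|<j$. Taylor's formula
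\[
g\circ e^{sV_i}=g+sV_ig+\int_0^s(s-\sigma)\,(V_i^2g)\circ e^{\sigma V_i}\,d\sigma
\]
holds in distributions and gives $\|V_ig\|\lesssim s^{-1}\|g\|+s\|V_i^2g\|$. Hence $N_j\lesssim s^{-1}N_{j-1}+sN_{j+1}$ for small $s$, and so for all $s\in(0,1]$. Unless $\chi f=0$, we may take $s^2=N_{j-1}/N_{j+1}$ to get $N_j^2\lesssim N_{j-1}N_{j+1}$. Thus $j\mapsto\log N_j+Cj^2$ is convex for a fixed $C$, and $N_j\lesssim N_0^{1-j/\kappa}N_\kappa^{j/\kappa}$.
\end{proof}

\begin{lemma}\label{L:interior}
Every tangential smoothing operator is bounded from $\Dom(\Q)$ to the classical Sobolev space $H^\kappa(O)$. Every interior adapted chart in $U$ is good. (Assumption \ref{A:bdry} is not needed here.)
\end{lemma}

\begin{proof}
Tangential derivatives of $Sf$ fall on $\Theta$. So $\|Sf\|_{H^\kappa}$ is bounded in terms of the $L^2$ norms of $\partial_n^jf$, $j\leq\kappa$, on a compact subset of $O$. These are $\lesssim\|f\|_\Q$ by the closed graph theorem. In an interior chart, the mollifications of $Sf$ belong to $\Dom(\Q)$ by Assumption \ref{A:test} and converge to $Sf$ in $H^\kappa$. By Assumption \ref{A:formula} they are Cauchy in $\Dom(\Q)$. Thus $Sf\in\Dom(\Q)$.
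\end{proof}

Consequently every point of $U$ is the center of a good chart.

\section{A criterion on a core}

\begin{lemma}\label{L:core}
Suppose Assumptions \ref{A:reg}--\ref{A:test} hold. An adapted chart in $U$ is good if its tangential smoothing operators map a core of $\Q$ into $\Dom(\Q)$.
\end{lemma}

\begin{proof}
For $f$ in the core, Assumption \ref{A:formula} and Lemma \ref{L:interior} give $\|Sf\|_\Q\lesssim\|Sf\|_{H^\kappa}\lesssim\|f\|_\Q$, with constants depending on $S$. By density, $S$ maps $\Dom(\Q)$ into itself.
\end{proof}

\subsection{Proof of Corollary \ref{C:intro}}

By Assumption \ref{A:intro}, the form norm on $\mathscr B$ is equivalent to $\sum_{|\alpha|\leq\kappa}\|W^\alpha f\|$. So $\Dom(\Q)$ is the closure of $\mathscr B$ in this norm, and $\Q$ is given there by \eqref{E:QF}. Assumptions \ref{A:reg}--\ref{A:test} follow. At a point of $U\cap\partial\N$, take an adapted chart in which $X$ is a constant multiple of $\partial_n$. Near $x_n=0$ we have $X^jSf=SX^jf$, so $S\mathscr B\subseteq\mathscr B$. Lemma \ref{L:core} gives Assumption \ref{A:bdry}, and Theorem \ref{T:main} applies. \qed

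\section{Proof of Theorem \ref{T:main}}

Subtracting $\gamma\ip{f}{g}$ from $\Q(f,g)$ preserves the assumptions and multiplies $T(t)$ by $e^{\gamma t}$. By the Leibniz rule and $\ell\leq1$, we may therefore assume that $\gamma=0$. Until Section \ref{S:end} we work in one good chart, with $\xi\in O_{1/2}$.

\subsection{The form at the unit scale}\label{S:unit}

Let $0<\delta\leq1$, $\Phi=\Phi_{\xi,\delta}$, and $P=P(a)$. For a function $f$ on $\N$, define
\[
\hat f=\Lambda(\xi,\delta)^{1/2}f\circ\Phi\quad\text{on }P,
\qquad\text{so that}\qquad \|\hat f\|_{L^2(P)}\approx\|f\|_{L^2(\Phi(P))}.
\]
Let $\tilde a_{\alpha,\beta}$ be the coefficients obtained by rewriting the integrand of $\QF$ in terms of the $V_j$. In Sections \ref{S:unit} and \ref{S:reg} we abbreviate $\Vh_j$ to $V_j$. The form $\delta^{2\kappa}\QF$ becomes
\[
\Qh(f,g)=\sum_{|\alpha|,|\beta|\leq\kappa}\ip{V^\alpha f}{\ah_{\alpha,\beta}V^\beta g}_{L^2(P,dy)},\qquad
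\ah_{\alpha,\beta}=\delta^{2\kappa-|\alpha|-|\beta|}\,h\cdot(\tilde a_{\alpha,\beta}\circ\Phi),
\]
and its coefficients are bounded in $C^\infty$.

Let $\mathcal D$ be the set of all $\hat f$ such that $f\in\Dom(\Q)$ has compact support in $\Phi(P)$. It contains $C_c^\infty(\Int P;\C^M)$. Lemma \ref{L:interp} and Young's inequality give
\[
\sum_{|\alpha|\leq\kappa}\|V^\alpha\hat f\|_{L^2(P)}^2\lesssim\delta^{2\kappa}\Real\Q(f,f)+\|f\|^2,\qquad f\in\Dom(\Q).
\]
Let $u\in\Dom(\opL)$ and $v=\delta^{2\kappa}\opL u$. Using the definition of $\opL$ and Assumption \ref{A:formula}, we obtain
\begin{align}
\sum_{|\alpha|\leq\kappa}\|V^\alpha\uh\|_{L^2(P)}&\lesssim\|u\|+\|v\|,\label{E:start}\\
\sum_{|\alpha|\leq\kappa}\|V^\alpha f\|^2&\lesssim\Real\Qh(f,f)+\|f\|^2\qquad(f\in\mathcal D),\label{E:coercive}\\
\Qh(f,\uh)&=\ip{f}{h\vh}\qquad(f\in\mathcal D).\label{E:weak}
\end{align}

Let $\HH=\{y\in\R^n:y_n>-b\}$. Multiplying by a fixed cutoff equal to $1$ on $Q^n(a)$, we regard $V_1,\dots,V_r$ and all coefficients as defined on $\R^n$. With $\Delta'$ the Laplacian in $y'$, put $J^s=(1-\Delta')^{s/2}$ and $\|f\|_s=\|J^sf\|_{L^2(\HH)}$. Let $\Psi^s$ be the class of pseudodifferential operators in $y'$ whose symbols satisfy
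\[
|\partial_y^\mu\partial_\theta^\nu p(y,\theta)|\leq C_{\mu,\nu}(1+|\theta|)^{s-|\nu|},\qquad y\in\R^n,\ \theta\in\R^{n-1}.
\]
We use the following standard facts, all uniform over bounded sets of symbols \cite[Section 18.1]{Hor85}. The class $\Psi^s$ is closed under adjoints, and $\Psi^s\Psi^t\subseteq\Psi^{s+t}$. We have $[\Psi^s,\Psi^t]\subseteq\Psi^{s+t-1}$ when one factor is scalar. For $A\in\Psi^s$, $\|Af\|_t\lesssim\|f\|_{s+t}$.

For scalar $A\in\Psi^s$, each $[V_j,A]$ lies in $\Psi^s$; for $j=0$ the commutator just differentiates the symbol. Therefore
\begin{equation}\label{E:commute}
V^\alpha A=AV^\alpha+\sum_{|\beta|<|\alpha|}A_{\alpha,\beta}V^\beta,\qquad A_{\alpha,\beta}\in\Psi^s.
\end{equation}
The $A_{\alpha,\beta}$ are sums of iterated commutators, so their Schwartz kernels are supported in the support of the kernel of $A$.

Call a real $\chi\in C_c^\infty(Q^n(a))$ \emph{admissible} if $\partial_n\chi=0$ near $\{y_n=-b\}$. Admissible cutoffs can be chosen with bounds independent of $b$, as follows. Given a compact subset of $Q^n(a)$, fix two cutoffs $\chi_0(y')\theta_i(y_n)$, $i=1,2$, with values in $[0,1]$ and equal to $1$ on that set, such that $\theta_1'$ and $\theta_2'$ have disjoint supports. For every $b$, one of the two is admissible.

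\begin{lemma}\label{L:test}
Let $u\in\Dom(\opL)$, let $\chi,\tilde\chi$ be admissible, and let $A=\chi J^se^{\tau\Delta'}\tilde\chi$, where $s\in\R$ and $\tau>0$. Then $A\uh$, $A^2\uh$, and $\chi\uh$ belong to $\mathcal D$.
\end{lemma}

\begin{proof}
Both $A$ and $A^2$ integrate in the tangential variables against a smooth compactly supported kernel which does not depend on $y_n$ near $y_n=-b$. By Theorem \ref{T:scaling}(a), $\Phi$ carries such an operator to a tangential smoothing operator in the chart. The chart is good, so $A\uh,A^2\uh\in\mathcal D$.

Now take $s=0$ and $\tilde\chi=1$ on $\supp\chi$, and let $\tau\to0$. Then $A\uh\to\chi\uh$ in $L^2$, and $\Qh(A\uh,A\uh)$ stays bounded by \eqref{E:commute}. The corresponding functions on $\N$ are thus bounded in the Hilbert space $\Dom(\Q)$. Weak compactness gives $\chi\uh\in\mathcal D$.
\end{proof}

\subsection{Subellipticity and regularity at every scale}\label{S:reg}

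\begin{lemma}\label{L:kohn}
Let $\epsilon=2^{-m-1}$. If $f\in H^1(\HH)$ vanishes outside a compact subset of $Q^n(a)$, then
\[
\|f\|_{2\epsilon}\lesssim\mathcal E(f):=\|f\|+\sum_{j=0}^r\|V_jf\|.
\]
\end{lemma}

\begin{proof}
By density we may take $f$ smooth up to the boundary. Suppose first that $f=0$ on $\partial\HH$. We show that each tangential bracket $Z$ of length $d\leq m$ satisfies
\[
\|Zf\|_{\sigma-1}\lesssim\mathcal E(f),\qquad\sigma=2^{1-d}.
\]
This is trivial for $d=1$. By the Jacobi identity and antisymmetry, it suffices to pass from $Z$ to $Z'=[V_j,Z]$. Put $B=J^{\sigma-2}Z'\in\Psi^{\sigma-1}$. Since $Bf=0$ on $\partial\HH$, integration by parts gives
\[
\|Z'f\|_{\sigma/2-1}^2=\ip{Z'f}{Bf}=\ip{Zf}{V_j^*Bf}-\ip{V_jf}{Z^*Bf}.
\]
The operators $V_j^*B+BV_j$ and $Z^*B+BZ$ lie in $\Psi^{\sigma-1}\subseteq\Psi^0$. So the right-hand side is $\lesssim(\|Zf\|_{\sigma-1}+\|f\|)\,\mathcal E(f)$, which completes the induction. By Theorem \ref{T:scaling}(b),
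\[
\|f\|_{4\epsilon}\lesssim\|f\|+\sum_{i<n}\|\partial_if\|_{4\epsilon-1}\lesssim\mathcal E(f).
\]

This covers the case $b\geq a$. If $b<a$ and $f$ is arbitrary, it applies to $g=(y_n+b)f$, and $\mathcal E(g)\lesssim\mathcal E(f)$. Integrating by parts in $y_n$, as in the proof of the uncertainty principle, we get
\[
\|f\|_{2\epsilon}^2=-2\Real\ip{J^{4\epsilon}g}{\partial_nf}\lesssim\mathcal E(f)^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:reg}
Every $u\in\Dom(\opL^\infty)$ is smooth on $\Phi(P)$. For each $k$ there are $C$ and $N$, independent of $\xi$, $\delta$, and $u$, such that
\begin{equation}\label{E:reg}
\|\uh\|_{C^k(P(a/2))}\leq C\sum_{j=0}^N\|(\delta^{2\kappa}\opL)^ju\|.
\end{equation}
The same is true for $\opL^*$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $\opL$. Call a quantity \emph{controlled} if it is bounded by the right-hand side of \eqref{E:reg} for some such $C$ and $N$. Let $v=\delta^{2\kappa}\opL u$. Since $v\in\Dom(\opL^\infty)$, whenever a norm of $\uh$ is controlled for all $u$, the same norm of $\vh$ is controlled.

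\medskip\noindent\emph{Step 1: tangential derivatives.} Consider the statement
\[
(\mathrm H_s)\qquad \|\zeta V^\alpha\uh\|_s\text{ is controlled for all }|\alpha|\leq\kappa\text{ and each fixed }\zeta\in C_c^\infty(Q^n(a)).
\]
By \eqref{E:start}, $(\mathrm H_0)$ holds. We assume $(\mathrm H_s)$ and prove $(\mathrm H_{s+\epsilon})$.

Let $\chi$ be an admissible cutoff, taken from a fixed pair as above, which equals $1$ on a prescribed compact subset of $Q^n(a)$. Fix $\zeta$ equal to $1$ near the supports of both members of the pair. The self-adjoint operators
\[
A_\sigma=\chi J^\sigma e^{\tau\Delta'}\chi,\qquad 0<\tau\leq1,
\]
form a bounded subset of $\Psi^\sigma$, and all bounds below are uniform in $\tau$. The identity $J^\sigma e^{\tau\Delta'}\chi^2=A_\sigma+[J^\sigma e^{\tau\Delta'},\chi]\chi$ and monotone convergence give
\begin{equation}\label{E:remove}
\|\chi^2f\|_{\sigma+t}\lesssim\sup_\tau\|A_\sigma f\|_t+\|\zeta f\|_{\sigma+t-1},\qquad f\in L^2(P).
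\end{equation}

First let $f=V^\alpha\uh$, with $|\alpha|<\kappa$. Then $A_sf\in H^1(\HH)$, because $f,\partial_nf\in L^2(P)$. Lemma \ref{L:kohn} and \eqref{E:commute} give
\[
\|A_sf\|_{2\epsilon}\lesssim\|\zeta f\|_s+\sum_j\|\zeta V_jf\|_s,
\]
which is controlled. Since the prescribed compact set was arbitrary, \eqref{E:remove} shows that
\begin{equation}\label{E:lower}
\|\zeta V^\alpha\uh\|_{s+2\epsilon}\text{ is controlled for all }|\alpha|<\kappa\text{ and each fixed }\zeta.
\end{equation}

Next let $A=A_{s+\epsilon}$. By Lemma \ref{L:test} and \eqref{E:weak}, $\Qh(A^2\uh,\uh)=\ip{A^2\uh}{h\vh}$. Expanding both $\Qh(A\uh,A\uh)$ and $\Qh(A^2\uh,\uh)$ by \eqref{E:commute} and subtracting, we find
\[
\Qh(A\uh,A\uh)=\ip{A^2\uh}{h\vh}
+\sum_{|\alpha|,|\beta|\leq\kappa}\ip{V^\alpha\uh}{A[\ah_{\alpha,\beta},A]V^\beta\uh}
+\sum_{\substack{|\alpha|,|\beta|\leq\kappa\\ |\alpha|+|\beta|<2\kappa}}\ip{V^\alpha\uh}{B_{\alpha,\beta}V^\beta\uh},
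\]
where $B_{\alpha,\beta}=\zeta B_{\alpha,\beta}\zeta$ is bounded in $\Psi^{2s+2\epsilon}$. Every term on the right is controlled:
\begin{itemize}
\item The first is $\lesssim\|\zeta\uh\|_{s+2\epsilon}\|\zeta\vh\|_s$. Use \eqref{E:lower}, and $(\mathrm H_s)$ for $v$.
\item In the first sum, $A[\ah_{\alpha,\beta},A]$ has order $2s+2\epsilon-1\leq2s$. Use $(\mathrm H_s)$ on both factors.
\item In the second sum, one of the two words has length less than $\kappa$. Use \eqref{E:lower} on that factor and $(\mathrm H_s)$ on the other.
\end{itemize}
Also $\|A\uh\|$ is controlled, by \eqref{E:lower}. Since $A\uh\in\mathcal D$, \eqref{E:coercive} now controls $\|V^\alpha A\uh\|$ for $|\alpha|\leq\kappa$. By \eqref{E:commute} and \eqref{E:lower}, $\|AV^\alpha\uh\|$ is controlled too, and \eqref{E:remove} gives $(\mathrm H_{s+\epsilon})$. Thus $(\mathrm H_s)$ holds for all $s$.

\medskip\noindent\emph{Step 2: normal derivatives.} Let $\nu=(0,\dots,0)$ have length $\kappa$, so that $V^\nu=\partial_n^\kappa$. Apply \eqref{E:coercive} to $e^{i\lambda y_n}\phi$, with $\phi\in C_c^\infty(\Int P;\C^M)$. Divide by $\lambda^{2\kappa}$ and let $\lambda\to\infty$. As $V_1,\dots,V_r$ are tangential, only the word $\nu$ survives, and we get $\|\phi\|^2\lesssim\Real\ip{\phi}{\ah_{\nu,\nu}\phi}$. Hence $\ah_{\nu,\nu}^{-1}$ exists and is bounded in $C^\infty(P)$.

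By \eqref{E:weak}, $\sum(V^\alpha)^*\ah_{\alpha,\beta}V^\beta\uh=h\vh$ in $\Int P$. The coefficient of $\partial_n^{2\kappa}$ in this equation is $(-1)^\kappa\ah_{\nu,\nu}$. Multiply by $\zeta\ah_{\nu,\nu}^{-1}$ and commute the powers of $\partial_n$ to the left. This gives
\[
\partial_n^{2\kappa}(\zeta\uh)=\sum_{j<2\kappa}\partial_n^jg_j\quad\text{in }\HH.
\]
Each $g_j$ is a combination of tangential derivatives of $\uh$ and $\vh$, with coefficients that are bounded in $C^\infty$ and supported in $\supp\zeta$. Put $\mathcal Ig(y)=-\int_{y_n}^\infty g(y',s)\,ds$. Since everything vanishes for $y_n\geq a$, integrating $2\kappa-1$ times yields
\[
\partial_n(\zeta\uh)=\sum_{j<2\kappa}\mathcal I^{2\kappa-1-j}g_j.
\]

Suppose that $\|\zeta\partial_{y'}^\mu\partial_n^i\uh\|$ is controlled for all $\zeta$, all $\mu$, and all $i\leq l$. Then the corresponding derivatives of the $g_j$, and of their iterated integrals, are controlled in $L^2(P)$. The last identity therefore gives the same statement for $l+1$. The case $l=0$ is Step 1. So $\zeta\uh$ is controlled in every Sobolev space on $\HH$. The Sobolev embedding theorem, whose constants do not depend on $b$, finishes the proof.
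\end{proof}

\subsection{Off-diagonal decay}

\begin{proposition}\label{P:off}
There is $c>0$ such that, for $\xi\in O_{1/2}$, $0<R\leq1$, and $t>0$,
\[
\bigl\|\mathbf 1_{B_W(\xi,c_0R)}\,T(t)\,\mathbf 1_{\N\setminus B_W(\xi,R)}\bigr\|_{L^2\to L^2}
\leq2\exp\bigl(-c\,(R^{2\kappa}/t)^{1/(2\kappa-1)}\bigr).
\]
\end{proposition}

\begin{proof}
Work at scale $\delta=R$. From a fixed pair, take an admissible cutoff $\chi$ equal to $1$ on $Q^n(a/2)$. Let $\psi=\chi\circ\Phi_{\xi,R}^{-1}$, extended by zero to $\N$. By Theorem \ref{T:scaling}, $\psi=1$ on $B_W(\xi,c_0R)$, $\psi=0$ off $B_W(\xi,R)$, and $|W^\alpha\psi|\lesssim R^{-|\alpha|}$. For $\lambda\geq1/R$, the weight $w=e^{\lambda R\psi}$ therefore satisfies
\begin{equation}\label{E:weight}
|W^\alpha w^{\pm1}|\lesssim\lambda^{|\alpha|}w^{\pm1},
\end{equation}
uniformly in $\lambda$.

Let $u\in\Dom(\opL)$ and $f=wu$. The functions $w-1$ and $w^2-1$ pull back to admissible functions, so $wu,w^2u\in\Dom(\Q)$ by Lemma \ref{L:test}. We have
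\[
\Q(w^2u,u)-\Q(f,f)=\Q\bigl((w^2-w)u,u\bigr)-\Q\bigl(wu,(w-1)u\bigr).
\]
Each term on the right has an argument with compact support in $O_1$. By Assumption \ref{A:formula}, the difference equals
\[
\sum_{|\alpha|,|\beta|\leq\kappa}\Bigl(\ip{W^\alpha(wf)}{a_{\alpha,\beta}W^\beta(w^{-1}f)}_{L^2(O_1)}-\ip{W^\alpha f}{a_{\alpha,\beta}W^\beta f}_{L^2(O_1)}\Bigr).
\]
Expand by the Leibniz rule. The terms in which no derivative falls on $w^{\pm1}$ cancel. In each remaining term, the two factors $f$ carry $l<2\kappa$ derivatives in total, and the coefficient is $O(\lambda^{2\kappa-l})$ by \eqref{E:weight} and $\lambda\geq1$. Lemma \ref{L:interp} and Young's inequality give
\[
|\Q(w^2u,u)-\Q(f,f)|\leq C'\sum_{l<2\kappa}\bigl(\lambda^\kappa\|f\|\bigr)^{2-l/\kappa}\|f\|_\Q^{l/\kappa}
\leq\|f\|_\Q^2+C''\lambda^{2\kappa}\|f\|^2.
\]
Hence $\Real\Q(w^2u,u)\geq-C\lambda^{2\kappa}\|wu\|^2$, with $C=C''+1$.

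For $u=T(t)g$ this says
\[
\frac{d}{dt}\|wu\|^2=-2\Real\Q(w^2u,u)\leq2C\lambda^{2\kappa}\|wu\|^2,
\]
so $\|wT(t)g\|\leq e^{C\lambda^{2\kappa}t}\|wg\|$. The norm in the proposition is thus at most $\exp(C\lambda^{2\kappa}t-\lambda R)$. For $\lambda=(R/(2Ct))^{1/(2\kappa-1)}$ this equals $e^{-\lambda R/2}$, which has the required form. If this $\lambda$ is less than $1/R$, use $\|T(t)\|\leq1\leq2e^{-\lambda R/2}$ instead.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T:main}}\label{S:end}

\noindent\emph{The kernel.}
By Proposition \ref{P:reg} with $\delta=1$ and by \eqref{E:analytic}, $T(s)$ and $T(s)^*$ map $L^2$ continuously into $C^\infty(U;\C^M)$ for $s>0$. Define bounded maps $L^2\to\C^M$ by
\[
E_s(\xi)g=(T(s)g)(\xi),\qquad \widetilde E_s(\eta)g=(T(s)^*g)(\eta).
\]
The local bounds on derivatives are uniform for $\|g\|\leq1$. By Taylor's formula, these maps are therefore smooth in $\xi$ and $\eta$ in operator norm. For $t>2s$ put
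\begin{equation}\label{E:factor}
K_t(\xi,\eta)=E_s(\xi)\,T(t-2s)\,\widetilde E_s(\eta)^*,
\end{equation}
which is smooth in $(t,\xi,\eta)$. For $e\in\C^M$,
\[
K_t(\xi,\eta)^*e=\bigl(T(t-s)^*E_s(\xi)^*e\bigr)(\eta)=\bigl(E_t(\xi)^*e\bigr)(\eta).
\]
So $K_t$ does not depend on $s$, and $K_t(\xi,\cdot)\in L^2(U)$. Pairing this identity with $g\in L^2(U;\C^M)$ gives \eqref{E:kernel}, with absolute convergence. A continuous kernel is determined by \eqref{E:kernel}, so $K_t$ is unique.

\medskip\noindent\emph{Interpolation.}
Cover $\K$ by the sets $O_{1/2}$ of finitely many good charts, and assign one such chart to each point of $\K$. The objects $\Phi$, $P$, and $\Lambda$ at a point refer to its assigned chart. Let $c_0$ be the least of the constants from Theorem \ref{T:scaling}, and set $\delta_\K=c_0/2$. Fix $\xi,\eta\in\K$ and $t>0$. With $R$ and $\ell$ as in \eqref{E:gauss}, put
\[
\delta=t^{1/2\kappa}\wedge\delta_\K,\qquad\omega=(R^{2\kappa}/t)^{1/(2\kappa-1)}.
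\]
The rectangle $[0,1]\times P_{\xi,\delta}(a/2)\times P_{\eta,\delta}(a/2)$ has sides $\approx1$. On it, define
\[
G(\tau,y,z)=\Lambda(\xi,\delta)^{1/2}\Lambda(\eta,\delta)^{1/2}\,K_{t+\delta^{2\kappa}\tau}\bigl(\Phi_{\xi,\delta}(y),\Phi_{\eta,\delta}(z)\bigr).
\]
By \eqref{E:factor}, $G$ is the product of
\[
\Lambda(\xi,\delta)^{1/2}E_{t/3}(\Phi_{\xi,\delta}(y)),\qquad
T(t/3+\delta^{2\kappa}\tau),\qquad
\Lambda(\eta,\delta)^{1/2}\widetilde E_{t/3}(\Phi_{\eta,\delta}(z))^*.
\]
Since $\delta^{2\kappa}\leq t$, Proposition \ref{P:reg} and \eqref{E:analytic} bound every derivative of each factor in operator norm. Hence $G$ is bounded in $C^\infty$.

Next, the integral operator with kernel $G(\tau,\cdot,\cdot)$ has $L^2$ operator norm $\lesssim e^{-c_1\omega}$, for some $c_1>0$. Indeed, by Theorem \ref{T:scaling}(c),(d), its norm is
\[
\lesssim\|\mathbf 1_{B_W(\xi,\delta)}T(t')\mathbf 1_{B_W(\eta,\delta)}\|,\qquad t'=t+\delta^{2\kappa}\tau\in[t,2t].
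\]
If $\delta\leq c_0R/2$, then $B_W(\eta,\delta)$ is disjoint from $B_W(\xi,R/2)$, and Proposition \ref{P:off} applies with radius $R/2$. Otherwise $\omega\lesssim1$, and $\|T(t')\|\leq1$ suffices.

Given $(y,z)$ and a small $s>0$, average $G(\tau,\cdot,\cdot)$ over a product of two cubes of side $s$ which lies in its domain and contains $(y,z)$. By the operator bound, the average is $O(s^{-n}e^{-c_1\omega})$. It differs from $G(\tau,y,z)$ by $O(s)$. Taking $s$ to be a small fixed multiple of $e^{-c_1\omega/(n+1)}$, we get $\|G\|_{C^0}\lesssim e^{-c_1\omega/(n+1)}$.

We now apply the classical inequality $\|G\|_{C^k}^2\leq C_k\|G\|_{C^0}\|G\|_{C^{2k}}$, valid on rectangles with sides $\approx1$ \cite{Nir59}. It gives $\|G\|_{C^k}\lesssim e^{-c_2\omega}$ for every $k$, where $c_2=c_1/(2n+2)$ does not depend on $k$. Evaluate at $(0,0,0)$, and recall that the fields $\Phi^*(\delta W_i)$ are bounded in $C^\infty$. We obtain
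\begin{equation}\label{E:almost}
\bigl|\partial_t^jW_\xi^\alpha W_\eta^\beta K_t(\xi,\eta)\bigr|\lesssim
\delta^{-2\kappa j-|\alpha|-|\beta|}\,\Lambda(\xi,\delta)^{-1/2}\Lambda(\eta,\delta)^{-1/2}\,e^{-c_2\omega}.
\end{equation}

\medskip\noindent\emph{From the scale $\delta$ to the scale $\ell$.}
By Theorem \ref{T:scaling}(c),(d) and \eqref{E:doubling},
\[
\Vol(B_W(x,s))\lesssim\Lambda(x,s/c_0)\lesssim\Lambda(x,s),\qquad x\in\K,\ 0<s\leq c_0.
\]
In particular $\Vol(B_W(\xi,\ell))\lesssim\Lambda(\xi,\ell)$. We also have $\Vol(B_W(\xi,\ell))\lesssim\Lambda(\eta,\ell)$. If $\ell<\delta_\K$, this holds because $B_W(\xi,\ell)\subseteq B_W(\eta,2\ell)$. If $\ell=\delta_\K$, it holds because $\Lambda(\xi,\ell)\approx1\approx\Lambda(\eta,\ell)$. Since $\delta\leq\ell$, \eqref{E:doubling} gives
\[
\Vol(B_W(\xi,\ell))\lesssim(\ell/\delta)^{nm}\Lambda(\xi,\delta)^{1/2}\Lambda(\eta,\delta)^{1/2}.
\]
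The right-hand side of \eqref{E:almost} is therefore
\[
\lesssim(\ell/\delta)^{2\kappa j+|\alpha|+|\beta|+nm}\,e^{-c_2\omega}\,\frac{\ell^{-2\kappa j-|\alpha|-|\beta|}}{\Vol(B_W(\xi,\ell))}.
\]
Finally, $\ell/\delta\leq1+Rt^{-1/2\kappa}\leq2+\omega$, so each power of $\ell/\delta$ is $\lesssim e^{c_2\omega/2}$. This proves \eqref{E:gauss} with $c_\K=c_2/2$. \qed

\begin{thebibliography}{NSW85}

\bibitem[Dav95]{Dav95} E.~B. Davies, \emph{Uniformly elliptic operators with measurable coefficients}, J. Funct. Anal. \textbf{132} (1995), 141--169.

\bibitem[Dun01]{Dun01} N.~Dungey, \emph{Higher order operators and Gaussian bounds on Lie groups of polynomial growth}, J. Operator Theory \textbf{46} (2001), 45--61.

\bibitem[Gaf59]{Gaf59} M.~P. Gaffney, \emph{The conservation property of the heat equation on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{12} (1959), 1--11.

\bibitem[Heb89]{Heb89} W.~Hebisch, \emph{Sharp pointwise estimate for the kernels of the semigroup generated by sums of even powers of vector fields on homogeneous groups}, Studia Math. \textbf{95} (1989), 93--106.

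\bibitem[Her62]{Her62} R.~Hermann, \emph{The differential geometry of foliations, II}, J. Math. Mech. \textbf{11} (1962), 303--315.

\bibitem[H\"or85]{Hor85} L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, Berlin, 1985.

\bibitem[Jea01]{Jea01} F.~Jean, \emph{Uniform estimation of sub-Riemannian balls}, J. Dynam. Control Systems \textbf{7} (2001), 473--500.

\bibitem[JSC86]{JSC86} D.~Jerison and A.~S\'anchez-Calle, \emph{Estimates for the heat kernel for a sum of squares of vector fields}, Indiana Univ. Math. J. \textbf{35} (1986), 835--854.

\bibitem[Kat95]{Kat95} T.~Kato, \emph{Perturbation theory for linear operators}, Classics in Mathematics, Springer, Berlin, 1995.

\bibitem[Koh73]{Koh73} J.~J. Kohn, \emph{Pseudo-differential operators and hypoellipticity}, Proc. Sympos. Pure Math., vol.~23, Amer. Math. Soc., 1973, 61--69.

\bibitem[KN65]{KN65} J.~J. Kohn and L.~Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl. Math. \textbf{18} (1965), 443--492.

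\bibitem[Kre74]{Kre74} A.~J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974), 43--52.

\bibitem[NSW85]{NSW85} A.~Nagel, E.~M. Stein, and S.~Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem[Nir59]{Nir59} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem[SS18]{SS18} B.~Stovall and B.~Street, \emph{Coordinates adapted to vector fields: canonical coordinates}, Geom. Funct. Anal. \textbf{28} (2018), 1780--1862.

\bibitem[Str23]{St23} B.~Street, \emph{Maximal subellipticity}, De Gruyter, Berlin, 2023.

\bibitem[Str24]{St24} B.~Street, \emph{Hypoellipticity and higher order Gaussian bounds}, arXiv:2410.14456.

\bibitem[Str25]{St25} B.~Street, \emph{Carnot--Carath\'eodory balls on manifolds with boundary}, arXiv:2507.03501.

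\bibitem[Str26a]{St26a} B.~Street, \emph{A priori estimates for maximally subelliptic quadratic forms}, arXiv:2602.02441.

\bibitem[Str26b]{St26b} B.~Street, \emph{Higher-order Gaussian bounds for maximally subelliptic boundary value problems}, arXiv:2609.00245.

\bibitem[TW03]{TW03} T.~Tao and J.~Wright, \emph{$L^p$ improving bounds for averages along curves}, J. Amer. Math. Soc. \textbf{16} (2003), 605--638.

\bibitem[Yor69]{Yor69} J.~A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969), 509--512.

\end{thebibliography}

\begin{center}
MSC 2020: 35K08 (Primary), 35H20, 53C17 (Secondary)

Keywords: heat kernel; maximal subellipticity; sectorial forms; Davies--Gaffney estimates; scaling maps
\end{center}

\end{document}
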